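\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\renewcommand{\d}{\mathrm d}
\newcommand{\F}{\mathbb F_2}
\newcommand{\E}{\mathcal E}
\newcommand{\Op}{\mathcal O}
\newcommand{\B}{\mathcal B_2}
\newcommand{\Lev}{\mathcal{L}ev}
\newcommand{\LevAC}{\mathcal{L}ev^{AC}}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}
\title{Adem-Cartan operads through generating series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chataur and Livernet proved that the Steenrod squares make the cohomology
of an algebra over an Adem-Cartan operad into an unstable level algebra
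over the extended Steenrod algebra. We give a short, self-contained proof.
We sum their attaching maps in closed form, so that their operad is
presented by one equation between power series. The Cartan formula and the
Adem relations are two evaluations of this equation.

\medskip
\noindent{\bf MSC (2020):} 55S10; 55S05; 18M70.\\
\noindent{\bf Keywords:} Steenrod squares, Adem relations, Cartan formula,
level algebras, operads, generating series.
\end{abstract}

\maketitle

\section*{Introduction}

Steenrod built his squares from cup-$i$ products \cite{St}. Their value on
a product was found by Cartan \cite{Ca}, and the relations among their
composites by Adem \cite{Ad}. May \cite{May} carried the theory over to
complexes with suitably equivariant multiplications. Chataur and Livernet
\cite{CL} then showed that associativity is not needed. They constructed an
operad $\LevAC$, generated by the cup-$i$ products and by explicit cells
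$G^m_n$ of arity $4$, and proved that the cohomology of any
$\LevAC$-algebra is an unstable level algebra over the extended Steenrod
algebra $\B$ \cite[Theorem 3.3.4 and Corollary 3.3.5]{CL}. Their proof uses
$2$-adic expansions, a coefficient by coefficient computation of
boundaries, a verification of $\d^2=0$ in three cases, and a series of
binomial identities.

\medskip

Our aim is a simpler proof of this result, for the same operad (see theorem
\ref{main} and corollary \ref{cor}). After a change of indices the cells
$G^m_n$ are the coefficients of a series $G$ in two variables $x,y$, and
all their boundary formulas become the equation
$$\delta G=\alpha+\alpha^*.$$
Here $\delta$ is a twisted differential, $*$ is an involution which
exchanges $x$ and $y$, and $\alpha$ is given by a short closed formula
(definition \ref{defalpha}). The operad exists because $\delta\alpha=0$,
which comes down to a three-line identity. Putting $x=0$ and evaluating on
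$(a,b,b,a)$ gives the Cartan formula. Evaluating on $(a,a,a,a)$ shows that
$$\sum_{i,j\geq 0}D_iD_j[a]\;y^i(x^2+xy)^j$$
is symmetric in $x$ and $y$, where the $D_i$ are the squares with lower
indices. The Adem relations follow by taking a residue. We work throughout
with cocycles in an arbitrary differential algebra, and we take from
\cite{CL} only definitions. The secondary operations studied there are not
considered.

\medskip

Several of the ideas are classical. The use of the Klein four-group, and of
a transposition exchanging two of its generators, goes back to Adem. The
symmetric form of the Adem relations is due to Bullett and Macdonald
\cite{BuM}, and was developed by Steiner \cite{Sr} and by Bisson and Joyal
\cite{BJ}. The residue argument also comes from \cite{BuM}; we follow
Wilson's account \cite[\S4.3]{Wi}. Apart from \cite{CL}, the closest work
is the cochain level proof of the Adem relations by Brumfiel,
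Medina-Mardones and Morgan \cite{BMM}. Their binomial formula for cup-$i$
products on $B\Sigma_2$ plays the part that the series $U_m$ play below.
Our Cartan step is the usual comparison of two equivariant chain maps, as
in \cite{May, Me}. The Adem relations of \cite{May, Wi, BMM} are obtained
from a coherently $\Sigma_4$-equivariant fourfold product, which is not
part of the definition of an Adem-Cartan operad. What is new here is the
closed form of the attaching maps of \cite{CL}, the presentation of
$\LevAC$ by one equation, and the resulting proof.

\medskip

Section 1 fixes notation. In Section 2 we define $\alpha$ and present
$\LevAC$. The main theorem is proved in Section 3. Section 4 contains the
two computations that were postponed: the identity $\delta\alpha=0$ and the
comparison with the formulas of \cite{CL}.

\section{Recollections}

We work over $\F$. Complexes are $\mathbb Z$-graded, with a differential
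$\d$ of degree $1$. A permutation is written as the list of its values.

\subsection{Operads}
Symmetric groups act on operads on the right. We put
\begin{gather*}
T=(21),\qquad N=1+T,\\
\sigma=(2143),\qquad \tau=(3412),\qquad \rho=(4321),\qquad \kappa=(3214).
\end{gather*}
Thus $N^2=0$ and $NT=N$. The five permutations are involutions, and
$\rho=\sigma\tau=\tau\sigma=\kappa\sigma\kappa$.

Let $\Op$ be an operad and $\lambda,\mu,\nu\in\Op(2)$. For
$U=\mu\otimes\nu$ we write $\lambda(U)=\lambda(\mu,\nu)\in\Op(4)$ and
$$U^\sigma=\mu T\otimes\nu T,\qquad U^\tau=\nu\otimes\mu,\qquad
U^\rho=\nu T\otimes\mu T,$$
and we extend this notation linearly. The equivariance axioms give
\begin{equation}\label{equiv}
\lambda(U)\sigma=\lambda(U^\sigma),\qquad
\lambda(U)\tau=(\lambda T)(U^\tau),\qquad
\lambda(U)\rho=(\lambda T)(U^\rho).
\end{equation}
In an $\Op$-algebra,
$(o\pi)(a_1,\dots,a_n)=o(a_{\pi^{-1}(1)},\dots,a_{\pi^{-1}(n)})$. If the
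$a_i$ are cocycles, then $\d(o(a_1,\dots,a_n))=(\d o)(a_1,\dots,a_n)$.

\subsection{Binomial coefficients}\label{binom}
For $r,j\in\mathbb Z$, let $\binom rj$ be the coefficient of $t^j$ in
$(1+t)^r\in\F[[t]]$. Pascal's rule holds for all $r$ and $j$, and
$\binom rj=\binom{j-1-r}{j}$. If $Q$ is a power of $2$ and $j<Q$, then
$\binom rj$ depends only on $r$ modulo $Q$, because $(1+t)^Q=1+t^Q$.

\subsection{Series}
Let $x,y$ be variables of degree $1$. Compositions and evaluations are
extended multilinearly to series. For a complex $M$ of $\Sigma_4$-modules
and $\gamma\in M[[x,y]]$, put
$$\partial\gamma=x\,\gamma(1+\sigma)+y\,\gamma(1+\rho),\qquad
\delta=\d+\partial .$$
Let $\gamma^*$ be the series obtained from $\gamma\kappa$ by exchanging $x$
and $y$. Since $\sigma$ and $\rho$ are commuting involutions,
$\partial^2=0$. Since $\kappa\sigma\kappa=\rho$, the map $*$ commutes with
$\partial$. Both commute with $\d$. Putting $x=0$ gives operators on
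$M[[y]]$, still denoted by $\partial$ and $\delta$.

\begin{lemma}\label{acyclic}
Assume that $H^i(M)=0$ for $i<0$. Let $\gamma$ be a series of degree $0$ in
$M[[x,y]]$ or in $M[[y]]$. If $\delta\gamma=0$ and the constant term of
$\gamma$ is a boundary, then $\gamma=\delta K$ for a series $K$ of degree
$-1$.
\end{lemma}

\begin{proof}
Let $\gamma_n$ be the part of $\gamma$ of degree $n$ in the variables. Its
coefficients lie in $M^{-n}$, and $\d\gamma_n=\partial\gamma_{n-1}$. We
solve $\d K_n=\gamma_n+\partial K_{n-1}$ by induction, with $K_{-1}=0$. For
$n=0$ this is possible by hypothesis. For $n>0$ the differential of the
right hand side is
$\partial\gamma_{n-1}+\partial(\gamma_{n-1}+\partial K_{n-2})=0$, and
$H^{-n}(M)=0$. Take $K=\sum K_n$.
\end{proof}

\section{Adem-Cartan operads}

In this section we write down the series $\alpha$ and use it to present
$\LevAC$.

\subsection{The series $\alpha$}
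Let $W$ be the free $\F[\Sigma_2]$-module on elements $e_i$ of degree $-i$,
for $i\geq0$, with $\d e_i=e_{i-1}N$. We put $e_i=0$ for $i<0$. Let $\E$ be
the free operad on $W$, placed in arity $2$. The complex $W$ is a
resolution of $\F$, and $\E(n)$ is a direct sum of copies of
$W^{\otimes(n-1)}$. Hence the cohomology of $\E(n)$ lies in degree $0$.

\begin{definition}\label{defalpha}
For $m\geq-1$ put
$$f_m=\sum_{j\geq0}\binom{j-1}{m}e_jx^j,\qquad
U_m=f_{m+1}\otimes f_mN+f_m\otimes f_mT .$$
In particular $f_{-1}=0$, $U_{-1}=0$ and $f_0=\sum e_jx^j$. With
$\lambda_m=\sum_{i\geq0}e_iT^m\,y^i$ and $z=y/x$, define two series of
degree $0$ in $\E(4)((x))[[y]]$ by
\begin{equation}\label{alpha}
\beta=\sum_{m\geq0}z^m\lambda_m(U_m),\qquad \alpha=\beta+z\,\beta\tau .
\end{equation}
\end{definition}

\begin{proposition}\label{closed}\hfill
\begin{itemize}
\item[a)] The series $\alpha$ lies in $\E(4)[[x,y]]$. One has
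$\alpha|_{y=0}=e_0(U_0)$, and the constant term of $\alpha$ is
$e_0(e_0,e_0)$.
\item[b)] One has $\delta\alpha=0$.
\end{itemize}
\end{proposition}

The proof is given in \ref{proofclosed}.

\subsection{Construction of $\LevAC$}
Adjoin freely to the graded operad $\E$ a free $\Sigma_4$-module with basis
$g_{i,j}$, $i,j\geq0$, where $g_{i,j}$ has arity $4$ and degree $-i-j-1$.
Call the result $\LevAC$ and put $G=\sum g_{i,j}x^iy^j$.

\begin{theorem}\label{cell}
The differential of $\E$ extends uniquely to a differential of the operad
$\LevAC$ such that
\begin{equation}\label{master}
\delta G=\alpha+\alpha^*.
\end{equation}
\end{theorem}

\begin{proof}
Put $\omega=\alpha+\alpha^*$. The equation $\d G=\partial G+\omega$
prescribes the derivation $\d$ on the new generators. By proposition
\ref{closed} we have $\d\omega=\partial\omega$, so
$\d^2G=\partial(\partial G+\omega)+\partial\omega=0$. Thus the derivation
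$\d^2$ vanishes on all the generators.
\end{proof}

\begin{proposition}\label{same}
This operad is the operad $\LevAC$ of \cite[\S2.2]{CL}, with the same $e_i$
and with
\begin{equation}\label{dictionary}
G^{2p+1}_{p+q+1}=g_{q,p}\quad(q\geq p\geq0),\qquad
G^{2p+2}_{p+q+1}=g_{p,q}\,\kappa\quad(q>p\geq0).
\end{equation}
\end{proposition}

The original definition is recalled, and the proposition proved, in
\ref{proofsame}.

\subsection{Adem-Cartan operads}

\begin{definition}[\cite{CL}]
An \emph{Adem-Cartan algebra} is a $\LevAC$-algebra. An \emph{Adem-Cartan
operad} is an operad $\Op$, with $\Op(2)$ a projective resolution of $\F$
over $\Sigma_2$, equipped with a morphism $\LevAC\to\Op$ which is a
quasi-isomorphism in arity $2$.
\end{definition}

\begin{remark}
Lemma \ref{acyclic} shows directly that an $E_\infty$-operad $\Op$ is an
Adem-Cartan operad. Choose an equivariant quasi-isomorphism $W\to\Op(2)$.
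The image of $\alpha+\alpha^*$ in $\Op(4)[[x,y]]$ is killed by $\delta$.
Its constant term $e_0(e_0,e_0)(1+\kappa)$ is a boundary, since
$H^0(\Op(4))=\F$. So \eqref{master} has a solution in $\Op(4)[[x,y]]$.
\end{remark}

\section{Adem-Cartan algebras and the extended Steenrod algebra}

We now evaluate equation \eqref{master} on cocycles.

\subsection{The extended Steenrod algebra $\B$}
The algebra $\B$ has generators $\Sq^i$ of degree $i\in\mathbb Z$ and
relations
\begin{equation}\label{adem}
\Sq^t\Sq^s=\sum_{i\in\mathbb Z}\binom{s-i-1}{t-2i}\Sq^{s+t-i}\Sq^i,
\qquad t<2s.
\end{equation}
If $t<2s$ and $t-2i\geq0$, then $s-i-1\geq0$. Hence the convention of
\ref{binom} gives the usual coefficients here.

\begin{definition}
A \emph{level algebra} is a graded vector space with a commutative product
$*$ such that
$$(u_1*u_2)*(u_3*u_4)=(u_1*u_3)*(u_2*u_4).$$
It is an \emph{unstable level algebra over $\B$} if it is also a graded
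$\B$-module in which $\Sq^r u=0$ for $r>|u|$, $\Sq^{|u|}u=u*u$, and the
Cartan formula $\Sq^r(u*v)=\sum_t\Sq^tu*\Sq^{r-t}v$ holds.
\end{definition}

\subsection{Cup-$i$ products}\label{cup}
Let $A$ be an $\E$-algebra. For cocycles $a,b$ and any element $c$, the
Leibniz rule gives
\begin{align*}
e_i(a,b)+e_i(b,a)&=\d\bigl(e_{i+1}(a,b)\bigr),\\
e_i(\d c,\d c)&=\d\bigl(e_i(c,\d c)+e_{i-1}(c,c)\bigr).
\end{align*}
Therefore $[a]*[b]=[e_0(a,b)]$ is a commutative product on $H^*(A)$, and
$D_i[a]=[e_i(a,a)]$ is a well defined additive operation, zero for $i<0$.
The squares are $\Sq^ru=D_{|u|-r}u$. By the first identity, a series of
cocycles $c=\sum c_jx^j$ satisfies
\begin{equation}\label{frob}
[e_i(c,c)]=\sum_jD_i[c_j]\,x^{2j}.
\end{equation}

\subsection{Main theorem}

\begin{lemma}\label{eval}
Let $a$ be a cocycle in an $\E$-algebra and $u=[a]$. Then $\alpha(a,a,a,a)$
is a series of cocycles, whose class is
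$$P(x,y)=\sum_{i,j\geq0}D_iD_j(u)\;y^i(x^2+xy)^j .$$
\end{lemma}

\begin{proof}
Put $c_m=f_m(a,a)=\sum_j\binom{j-1}{m}e_j(a,a)x^j$. As $(f_mN)(a,a)=0$,
only the second term of $U_m$ contributes, and
$$\lambda_m(U_m)(a,a,a,a)=\sum_ie_i(c_m,c_m)\,y^i.$$
By \eqref{frob}, the class of $\beta(a,a,a,a)$ is
$$\sum_{i,j,m}\binom{j-1}{m}z^m\,D_iD_j(u)\,y^ix^{2j}
=\sum_{i,j}D_iD_j(u)\,y^ix^{2j}(1+z)^{j-1}.$$
Since $\tau$ fixes $(a,a,a,a)$, passing from $\beta$ to $\alpha$ multiplies
this by $1+z$. Finally $x^2(1+z)=x^2+xy$.
\end{proof}

\begin{theorem}\label{main}
For every Adem-Cartan algebra $A$, the product and the squares of \ref{cup}
make $H^*(A)$ an unstable level algebra over $\B$.
\end{theorem}

\begin{proof}
The conditions $\Sq^ru=0$ for $r>|u|$ and $\Sq^{|u|}u=u*u$ hold by
definition. Let $a,b$ be homogeneous cocycles, with classes $u,v$.

\medskip\noindent\emph{The level identity.}
The constant term of \eqref{master} is
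$\d g_{0,0}=e_0(e_0,e_0)(1+\kappa)$. So $(u_1*u_2)*(u_3*u_4)$ is unchanged
when $u_1$ and $u_3$ are exchanged. By commutativity it is also unchanged
when $u_1,u_2$ or $u_3,u_4$ are exchanged. These three transpositions
generate $\Sigma_4$.

\medskip\noindent\emph{The Cartan formula.}
Put $x=0$ and consider $\eta=\lambda_0(e_0,e_0T)\in\E(4)[[y]]$. We have
$\d\lambda_0=y\lambda_0N$, and $e_0\otimes e_0T$ is fixed by
$U\mapsto U^\rho$. Hence $\delta\eta=0$ by \eqref{equiv}. The constant term
of $\alpha|_{x=0}+\eta$ is $e_0(e_0,e_0N)=\d(e_0(e_0,e_1))$. By lemma
\ref{acyclic}, $\alpha|_{x=0}+\eta=\delta K$ for some $K\in\E(4)[[y]]$, and
\eqref{master} gives
$$\eta+\alpha^*|_{x=0}=\delta\bigl(G|_{x=0}+K\bigr).$$
Evaluate on $(a,b,b,a)$. This tuple is fixed by $\rho$, so the right hand
side yields coboundaries. The series $\eta$ yields
$\sum_n e_n(e_0(a,b),e_0(a,b))\,y^n$. The permutation $\kappa$ turns the
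tuple into $(b,b,a,a)$, so by proposition \ref{closed} a) the series
$\alpha^*|_{x=0}$ yields $\sum_{i,j}e_0(e_j(b,b),e_i(a,a))\,y^{i+j}$.
Therefore
$$D_n(u*v)=\sum_{i+j=n}D_iu*D_jv ,$$
which is the Cartan formula in lower indices.

\medskip\noindent\emph{The Adem relations.}
Evaluate \eqref{master} on $(a,a,a,a)$, which is fixed by $\Sigma_4$. The
left hand side yields coboundaries, so lemma \ref{eval} gives
$$P(x,y)=P(y,x).$$
Fix $n\in\mathbb Z$, take the part of degree $n$ in the variables, and put
$y=1$. With $w=x(1+x)$ we obtain an equality of finite sums
\begin{equation}\label{poly}
\sum_jD_{n-2j}D_j(u)\,w^j=\sum_jD_{n-2j}D_j(u)\,x^{n-2j}(1+x)^j .
\end{equation}
For $r\in\mathbb Z$, the coefficient of $x^{-1}$ in $w^{-r-1}\in\F((x))$ is
$\binom{-r-1}{r}=\binom{2r}{r}$. This is $1$ if $r=0$ and $0$ otherwise.
Multiplying \eqref{poly} by $w^{-k-1}$, for any $k\in\mathbb Z$, and taking
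the coefficient of $x^{-1}$, we get
$$D_{n-2k}D_k(u)=\sum_j\binom{j-k-1}{2j+k-n}D_{n-2j}D_j(u).$$
For $n=3|u|-s-t$, $k=|u|-s$ and $j=|u|-i$, this is relation \eqref{adem}
applied to $u$.
\end{proof}

\begin{corollary}\label{cor}
An Adem-Cartan algebra with zero differential is an unstable level algebra
over $\B$. So is the cohomology of any algebra over an Adem-Cartan operad.
\end{corollary}

\begin{proof}
In the first case $H^*(A)=A$. In the second, restrict the action along
$\LevAC\to\Op$.
\end{proof}

\section{Proof of the technical statements}

This section contains the proofs of propositions \ref{closed} and
\ref{same}.

\subsection{Proof of proposition \ref{closed}}\label{proofclosed}
a) Let $m\geq0$. The coefficient $\binom{j-1}{m}$ is $1$ for $j=0$ and $0$
for $1\leq j\leq m$. Hence $f_m\equiv e_0$ and $U_m\equiv e_0\otimes e_0$
modulo $x^{m+1}$. By \eqref{equiv},
$$\alpha=\lambda_0(U_0)+\sum_{m\geq1}z^m\lambda_m(U_m+U_{m-1}^\tau).$$
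Since $x^m$ divides $U_m+U_{m-1}^\tau$, the term of index $m$ is $y^m$
times a power series. All three assertions follow.

\medskip

b) For $m\geq0$, the definition of $\d$ and Pascal's rule give
$$\d\lambda_m=y(\lambda_m+\lambda_{m+1}),\qquad
\d f_m=x(f_m+f_{m-1})N .$$
Write $h,f,k$ for $f_{m-1},f_m,f_{m+1}$. Using $N^2=0$ and $NT=N$, we find
\begin{align*}
x^{-1}\d U_m&=(k+f)N\otimes fN+(f+h)N\otimes fT+f\otimes(f+h)N,\\
U_m+U_m^\sigma&=kN\otimes fN+f\otimes fT+fT\otimes f,\\
U_{m-1}+U_{m-1}^\rho&=f\otimes hN+hN\otimes fT .
\end{align*}
Add the three lines. The terms containing $h$ or $k$ cancel in pairs. As
$fN+fT=f$, the others add up to $fN\otimes f+f\otimes f+fT\otimes f=0$.
Thus
$$\d U_m=x\,(U_m+U_m^\sigma)+x\,(U_{m-1}+U_{m-1}^\rho).$$
Insert this in $\d\beta$ and shift the index in the last term, using
$U_{-1}=0$ and $xz=y$:
\begin{align*}
\d\beta&=\sum_{m\geq0}z^m\bigl[y(\lambda_m+\lambda_{m+1})(U_m)
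+x\lambda_m(U_m+U_m^\sigma)+y\lambda_{m+1}(U_m+U_m^\rho)\bigr]\\
&=\sum_{m\geq0}z^m\bigl[x\lambda_m(U_m+U_m^\sigma)
+y\lambda_m(U_m)+y\lambda_{m+1}(U_m^\rho)\bigr].
\end{align*}
By \eqref{equiv} this is $x\beta(1+\sigma)+y\beta(1+\rho)$, so
$\delta\beta=0$. Since $\tau$ commutes with $\sigma$ and $\rho$, we also
have $\delta\alpha=0$. \qed

\subsection{Proof of proposition \ref{same}}\label{proofsame}
We recall the definitions of \cite[2.2.3 and 2.2.6]{CL} in our notation and
translate them in turn.

\medskip\noindent\emph{The elements $u^m_n$.}
Let $(i,j)$ stand for $\binom{i+j}{j}$ if $i,j\geq0$, and for $0$
otherwise. For $m\geq1$ let $Q$ be the least power of $2$ greater than $m$.
The elements used in \cite{CL} are $[u^m_n]_r=(e_rT^{m-1})(u^m_n)$, where
$u^m_0=e_0\otimes e_0$ and, for $n>0$,
$$u^m_n=\sum_{j+k=n}(n-m+i,m-1)\,
\bigl[(i,m)\,e_j\otimes e_k+(i-1,m)\,e_j\otimes e_kT\bigr].$$
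In this sum $i$ is determined by $0\leq i<Q$ and $i\equiv-j\pmod Q$. Since
$n+i-1\geq0$ and $i+m-1\geq0$, the three coefficients are
$$\binom{n+i-1}{m-1},\qquad \binom{i+m}{m}=\binom{-i-1}{m},\qquad
\binom{i+m-1}{m}=\binom{-i}{m}.$$
Reducing the upper entries modulo $Q$, as allowed by \ref{binom}, gives
$$u^m_n=\sum_{j+k=n}\binom{k-1}{m-1}
\Bigl[\binom{j-1}{m}e_j\otimes e_k+\binom jm e_j\otimes e_kT\Bigr],$$
and this formula is also correct for $n=0$. By Pascal's rule,
\begin{equation}\label{sumu}
\sum_{n\geq0}u^m_nx^n=f_m\otimes f_{m-1}+(f_m+f_{m-1})\otimes f_{m-1}T
=U_{m-1}.
\end{equation}

\medskip\noindent\emph{The elements $\alpha_{n,p}$.}
For $0\leq p\leq n$ they are defined by
$$\alpha_{n,p}=\sum_{s=0}^{n-p}[u^{s+1}_{s+p}]_{n-s-p}
+\sum_{s=0}^{n-p-1}[u^{s+1}_{s+p+1}]_{n-s-p-1}\,\tau .$$
By \eqref{sumu}, the two sums are the coefficients of $x^py^{n-p}$ in
$\beta$ and in $z\beta\tau$. Hence $\alpha_{n,p}$ is the coefficient of
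$x^py^{n-p}$ in $\alpha$. The coefficient of $x^iy^j$ in \eqref{master} is
therefore
\begin{equation}\label{coeff}
\d g_{i,j}=g_{i-1,j}(1+\sigma)+g_{i,j-1}(1+\rho)
+\alpha_{i+j,i}+\alpha_{i+j,j}\,\kappa ,
\end{equation}
where $g_{i,j}=0$ if an index is negative.

\medskip\noindent\emph{The cells $G^m_n$.}
The operad of \cite{CL} is obtained from $\E$ by freely adjoining cells
$G^m_n$ of arity $4$ and degree $-n$, for $1\leq m\leq n$, with
\begin{equation}\label{old}
\d G^m_n=X(1+\sigma)+G^{m-2}_{n-1}(1+\rho)
+\alpha_{n-1,q}+\alpha_{n-1,p}\,\kappa .
\end{equation}
Here $p=\lfloor(m-1)/2\rfloor$ and $q=n-1-p$, and $G^m_n=0$ for $m\leq0$.
The element $X$ is $G^m_{n-1}$ if $n>m$, and $G^{m-1}_{m-1}\kappa$ if
$n=m$.

Each $G^m_n$ and each $g_{i,j}$ occurs exactly once in \eqref{dictionary},
so \eqref{dictionary} is a change of basis in the free $\Sigma_4$-module of
generators. If $m=2p+1$, it gives $X=g_{q-1,p}$, whether or not $n=m$, and
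$G^{m-2}_{n-1}=g_{q,p-1}$. Then \eqref{old} is \eqref{coeff} for
$(i,j)=(q,p)$. If $m=2p+2$, it gives $X=g_{p,q-1}\kappa$, whether or not
$n=m$, and $G^{m-2}_{n-1}=g_{p-1,q}\kappa$. Since
$\kappa\sigma\kappa=\rho$, equation \eqref{old} is then \eqref{coeff} for
$(i,j)=(p,q)$, multiplied on the right by $\kappa$. \qed

\end{document}
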